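\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Leading constants for a perturbed lattice potential]
{Leading constants for the parabolic Anderson problem with a perturbed lattice potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownian motion is killed by traps attached to a randomly perturbed lattice, each with a critical or light tail. We determine the leading constant in the logarithmic asymptotics of every positive moment of the total mass, of the integrated density of states, and of the quenched total mass. For light tails the constant is built from a capacity, an optimal location constant and a Gagliardo--Nirenberg constant. For Gaussian displacements in the plane it has a closed form. We also identify the limiting occupation measures of the surviving path and, in the plane, the law of the optimal displacement lengths.
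\end{abstract}
\maketitle

\section{Introduction}
Let $\xi=(\xi_q)_{q\in\Z^d}$ be i.i.d.\ random vectors in $\R^d$, let $u\ge0$, and put
\[
H_\xi=-\tfrac12\Delta+V_\xi,\qquad V_\xi(x)=\sum_{q\in\Z^d}u(x-q-\xi_q).
\]
The solution of $\partial_tv=-H_\xi v$ with initial datum $\delta_{x_0}$ has total mass
\[
v_\xi(t;x_0)=E_{x_0}\Bigl[\exp\Bigl\{-\int_0^tV_\xi(B_s)\,ds\Bigr\}\Bigr],
\]
where $B$ is a Brownian motion started at $x_0$. Fukushima and Ueki \cite{FU11} expressed $\log\E[v_\xi(t;x_0)]$ through a minimization over trap configurations which still depends on $t$. Our main result, Theorem~\ref{main}, finds the limit of that minimum throughout their range of parameters.

\subsection{Basic assumptions}
The function $u$ belongs to the Kato class and has a tail exponent $\alpha$ in the following sense. If $\alpha<\infty$, then $u(x)\sim C_0|x|^{-\alpha}$ as $|x|\to\infty$, with $C_0>0$. If $\alpha=\infty$, then there is a nonempty bounded Lipschitz domain $D$ such that $u>0$ a.e.\ in $D$ and $u=0$ outside $\overline D$. We always work in one of two cases:
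\[
\text{\emph{critical}: } d\ge1,\ \alpha=d+2;\qquad
\text{\emph{light tailed}: } d\ge2,\ d+2<\alpha\le\infty .
\]
Expressions in $\alpha$ are read as limits when $\alpha=\infty$. For the displacements we assume that there is $\theta>0$ such that
\begin{equation}\label{law}
\E\bigl[e^{s|\xi_0|^\theta}\bigr]<\infty,\qquad
\inf_{z\in\Z^d}e^{s'|z|^\theta}\,\PP(|\xi_0-z|\le\eta)>0
\end{equation}
whenever $s<1<s'$ and $\eta>0$. This covers the law proportional to $e^{-|x|^\theta}$ on $\Z^d$, used in \cite{FU11}, and the one on $\R^d$, used in \cite{Fuk09a,FU10}.

We write $\Lambda_R=(-R/2,R/2)^d$ and $\mathcal E_\xi(\psi)=\int(\frac12|\nabla\psi|^2+V_\xi\psi^2)$. The principal Dirichlet eigenvalue of $H_\xi$ in $U$ is $\lambda_\xi(U)$. A function is \emph{normalized} if its $L^2$-norm is one. Set
\[
\mu=\frac{2(\alpha-2)}{d(\alpha-d)},\qquad \gamma=\frac{d+\mu\theta}{d+2+\mu\theta},
\]
and define two lengths by
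\[
(r,L)=\begin{cases}
\bigl(t^{1/(4+\theta)}(\log t)^{\theta/(8+2\theta)},\ r(\log t)^{-1/2}\bigr)&(d=2,\ \alpha>4),\\
\bigl(t^{1/(d+2+\mu\theta)},\ r^\mu\bigr)&(\text{otherwise}).
\end{cases}
\]
Then $a_t:=tr^{-2}=r^dL^\theta$ is regularly varying with index $\gamma$. In the critical case $L=r$, and in the light tailed case $L/r\to0$.

\subsection{Motivation}
The leading constant of $\log\E[v_\xi(t;x_0)]$ was found in \cite{FU10} for $d<\alpha<d+2$ and for $d=1$, $\alpha>3$. For the other cases the best result known to us is Theorem~1.2 of \cite{FU11}, which reads as follows in our notation.

\begin{thm}[Fukushima and Ueki]\label{old}
For the lattice law and $d+2\le\alpha<\infty$ (with $\alpha=3$ if $d=1$),
\[
\log\E[v_\xi(t;x_0)]\sim-a_t\inf_\zeta\Bigl\{r^2\lambda_\zeta(\Lambda_t)+a_t^{-1}\sum_{q\in\Lambda_t\cap\Z^d}|\zeta_q|^\theta\Bigr\},
\]
where $\zeta$ runs over the $\Z^d$-valued displacements of the sites in $\Lambda_t$.
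\end{thm}

An earlier statement of this type for compactly supported traps is in \cite{Fuk09a}. The infimum is known to be of order one \cite{FU10}, if $u$ is locally bounded away from zero in the critical case. Its convergence is taken as a hypothesis in \cite[Section~3]{FU11}. The Lifshitz tail \cite{Fuk09a,FU10} and the quenched asymptotics for compactly supported traps \cite{Fuk09b} were likewise known only up to constant factors. For Poisson traps, in contrast, the constants are classical \cite{DV75,Oku81,Szn98}. The difference, as observed in \cite{Fuk09a}, is that the favorable region of a perturbed lattice is not empty but contains many tiny obstacles. We have to optimize their number, strength and positions.

\subsection{Main results}
We define a functional $F$ on $H^1(\R^d)$ and put
\[
\chi=\inf\{F(\phi):\|\phi\|_2=1\}.
\]
In the critical case,
\begin{equation}\label{Fc}
F(\phi)=\frac12\int|\nabla\phi|^2+\int_{\R^d}\inf_{z\in\R^d}\Bigl\{|z-x|^\theta+C_0\int\frac{\phi(y)^2\,dy}{|y-z|^{d+2}}\Bigr\}dx .
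\end{equation}
In the light tailed case,
\begin{equation}\label{Fl}
F(\phi)=\frac12\int|\nabla\phi|^2+\Q\,\kappa^\beta\int|\phi|^{2\beta},
\end{equation}
with the following constants. The exponents are
\[
\sigma=\frac{d-2}{\alpha-2},\qquad \beta=\frac{\theta}{\theta+d(1-\sigma)} .
\]
The constant $\kappa$ is a capacity:
\begin{equation}\label{kappa}
\kappa=\begin{cases}
\pi(4+\theta)\dfrac{\alpha-2}{\alpha-4}&(d=2),\\[8pt]
\dfrac{(d-2)\pi^{d/2}}{\Gamma(d/2)}\,\dfrac{\Gamma(1-\sigma)}{\Gamma(1+\sigma)}\Bigl(\dfrac{2C_0}{(\alpha-2)^2}\Bigr)^{\sigma}&(d\ge3,\ \alpha<\infty),\\[8pt]
\inf\{\frac12\int|\nabla f|^2:f\in C_c^\infty,\ f=1\text{ near }\overline D\}&(d\ge3,\ \alpha=\infty).
\end{cases}
\end{equation}
Finally, for a bounded measurable set $A$ and $h\ge0$, let
\begin{equation}\label{G}
G_h(A)=\inf_T\Bigl\{\int_A|Tx-x|^\theta dx+h\sum_z|T^{-1}z|^\sigma\Bigr\},\qquad
\Q=\inf_{R>0}\frac{G_1(\Lambda_R)}{R^d}.
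\end{equation}
Here $T:A\to\R^d$ is measurable with finite range, and the sum is over the cells $T^{-1}z$ of positive volume.

\begin{thm}\label{main}
In both cases $0<\chi<\infty$. For every $p>0$, uniformly in $x_0\in\R^d$,
\[
\lim_{t\to\infty}a_t^{-1}\log\E[v_\xi(t;x_0)^p]=-\chi p^\gamma .
\]
\end{thm}

In particular the infimum in Theorem~\ref{old} converges to $\chi$. Formula \eqref{Fl} can be read as follows. The path lives on the scale $r$ with density $\phi^2$. The traps move by distances of order $L$ and gather in clusters. A cluster of $mL^d$ traps has capacity proportional to $\kappa m^\sigma$, and \eqref{G} balances this against the cost of the displacements.

When $\sigma=0$, that is, when $d=2$ or $\alpha=\infty$, we have
\begin{equation}\label{zador}
\Q=\frac{Z_d^{1-\beta}}{\beta^\beta(1-\beta)^{1-\beta}},\qquad
Z_d=\inf_{n\ge1}n^{\theta/d}\inf_{\#Z\le n}\int_{\Lambda_1}\operatorname{dist}(x,Z)^\theta dx .
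\end{equation}
The number $Z_d$ is Zador's quantization constant \cite{GL00}. In the plane $Z_2=\int_\HH|y|^\theta dy$, where $\HH$ is the regular hexagon of area one centered at the origin. See Subsection~\ref{light} for these facts.

\begin{rem}
Let $d=\theta=2$ and $\alpha>4$, which includes Gaussian displacements. Then $\beta=1/2$ and $\Q^2=4Z_2=10/(9\sqrt3)$. Optimizing \eqref{Fl} over dilations gives
\[
\chi^3=\tfrac{27}{8}\Q^2\kappa\inf_{\|\phi\|_2=1}\|\nabla\phi\|_2^2\|\phi\|_1^2 .
\]
By the sharp Nash inequality of Carlen and Loss \cite{CaL93}, the infimum is $\pi j^2/4$, where $j$ is the first positive zero of the Bessel function $J_1$. Hence
\[
\log\E[v_\xi(t;x_0)]\sim-\frac12\Bigl(15\sqrt3\,\pi^2j^2\,\frac{\alpha-2}{\alpha-4}\Bigr)^{1/3}\frac{t^{2/3}}{(\log t)^{1/3}} .
\]
\end{rem}

Next we describe the paths and configurations which produce the first moment. Fix $x_0$, and let $\widehat\PP_t$ be the probability measure on pairs $(\xi,B)$ whose density with respect to $\PP\otimes P_{x_0}$ is proportional to $\exp\{-\int_0^tV_\xi(B_s)ds\}$. Let $\mathcal M$ be the set of nonnegative normalized minimizers of $F$, centered so that $\int_{\{x_i<0\}}\phi^2=1/2$ for each $i$. We write $d_{BL}$ for the bounded Lipschitz distance.

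\begin{thm}\label{conc}
The set $\mathcal M$ is nonempty. Let $\delta>0$ and $f\in C_c(\R^2\times(0,\infty))$, extended by $f(x,0)=0$. With $\widehat\PP_t$-probability tending to one, there are $k\in\Z^d$ and $\phi\in\mathcal M$ with the following properties.
\begin{enumerate}
\item[(i)] $d_{BL}\bigl(t^{-1}\int_0^t\delta_{(B_s-k)/r}\,ds,\ \phi^2dx\bigr)<\delta$.
\item[(ii)] If $d=2$ and $\alpha>4$, then, with $m_\phi=\bigl(2\kappa\phi^2/(\theta Z_2)\bigr)^{2/(2+\theta)}$,
\[
\Bigl|r^{-2}\sum_qf\Bigl(\frac{q-k}{r},\frac{|\xi_q|}{L}\Bigr)-\int_{\R^2}\int_\HH f\bigl(x,\sqrt{m_\phi(x)}\,|y|\bigr)dy\,dx\Bigr|<\delta .
\]
\end{enumerate}
\end{thm}

Thus, near $k+rx$, the displacement lengths are distributed as if every site had moved to the center of its cell in a honeycomb with cells of area $m_\phi(x)L^2$.

Our last result concerns the integrated density of states $N$ of $H_\xi$ and the almost sure behavior. Put
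\[
\Phi(\lambda)=(1-\gamma)\chi\Bigl(\frac{\gamma\chi}{\lambda}\Bigr)^{(d+\mu\theta)/2}\times
\begin{cases}\bigl(\frac{4+\theta}{2}\log\frac1\lambda\bigr)^{-\theta/2}&(d=2,\ \alpha>4),\\ 1&(\text{otherwise}).\end{cases}
\]

\begin{thm}\label{lif}
We have $\log N(\lambda)\sim-\Phi(\lambda)$ as $\lambda\downarrow0$. For each $x_0$, almost surely,
\[
\log v_\xi(T;x_0)\sim-T\lambda_T\qquad(T\to\infty),
\]
where $\lambda_T\to0$ solves $\Phi(\lambda_T)=d\log T$.
\end{thm}

We do not evaluate $\Q$ for $d\ge3$. For $\alpha=\infty$ this would amount to computing $Z_d$, which is an open problem; see \cite{BCR26}. Uniqueness of the minimizer is not addressed either.

Several ingredients have a history. Replacing small obstacles by their capacity density goes back to \cite{RT75,CM82}. The order $n^\sigma$ for the capacity of $n$ traps, and the fact that traps are weakest when they coincide, are used in \cite{FU10}. Problem \eqref{G} is an optimal location problem of the kind studied in \cite{BJM11,BC21}, where a weight also enters through a fractional power. Functionals of the form \eqref{Fl} occur for i.i.d.\ potentials in \cite{BK01}. Theorem~\ref{conc}(i) is an analogue of the localization results for Poisson traps in \cite{Szn98}. The passage from eigenvalue tails to quenched asymptotics follows \cite{Szn98,Fuk09b}. The main new step is Proposition~\ref{liminf}, a sharp lower bound valid for arbitrary configurations. We use neither Theorem~\ref{old} nor the enlargement of obstacles.

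\section{Proof of Theorem \ref{main}}

\subsection{The rescaled variational problem}
Let $I(K)=\Z^d\cap\Lambda_{Kr}$. For $\zeta\in(\R^d)^{I(K)}$ define
\begin{align*}
E_t(\phi,\zeta)&=\frac12\int|\nabla\phi|^2+\sum_{q\in I(K)}\int r^2u(rx-q-\zeta_q)\phi(x)^2dx,\\
S_t(\zeta)&=a_t^{-1}\sum_{q\in I(K)}|\zeta_q|^\theta=r^{-d}\sum_{q\in I(K)}|\zeta_q/L|^\theta,
\end{align*}
and $F_t=E_t+S_t$. The next two propositions are deterministic.

\begin{prop}\label{liminf}
Let $t\to\infty$ along a sequence. Suppose that $K_t\to\infty$, $\zeta^t\in(\R^d)^{I(K_t)}$, and $\phi_t\to\phi$ weakly in $H^1(\R^d)$. Then $\liminf F_t(\phi_t,\zeta^t)\ge F(\phi)$.
\end{prop}

\begin{prop}\label{limsup}
For every $\e>0$ there are $R,\eta>0$, normalized functions $\phi_t\in H_0^1(\Lambda_R)$, and $\zeta^t\in(\Z^d)^{I(\log t)}$ such that
\[
\limsup_{t\to\infty}\Bigl\{\sup_\zeta E_t(\phi_t,\zeta)+S_t(\zeta^t)\Bigr\}\le\chi+\e ,
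\]
where the supremum is over all $\zeta$ with $\max_q|\zeta_q-\zeta_q^t|\le\eta$.
\end{prop}

\subsection{The critical case}
Let $w_\phi(z)=C_0\int\phi(y)^2|y-z|^{-d-2}dy$, and let $\Psi_\phi(x)$ be the infimum in \eqref{Fc}. A smooth compactly supported $\phi$ shows that $\chi<\infty$. Moving the infimum inside the $y$-integral shows that
\[
\chi\ge\int\inf_z\{|z-x|^\theta+C_0|z|^{-d-2}\}\,dx>0 .
\]

\begin{proof}[Proof of Proposition \ref{liminf}]
We may assume that $\phi_t\to\phi$ a.e. For $x\in r^{-1}(q+\Lambda_1)$ with $q\in I(K_t)$, put $z_t=(q+\zeta_q^t)/r$ and
\[
\Theta_t(x)=|z_t-q/r|^\theta+\int r^{d+2}u(r(y-z_t))\phi_t(y)^2dy .
\]
Put $\Theta_t=0$ elsewhere. Then $F_t=\frac12\int|\nabla\phi_t|^2+\int\Theta_t$.

Fix $x$ and a subsequence along which $\Theta_t(x)$ is bounded. Along a further subsequence $z_t$ converges to some $z$, and then $r^{d+2}u(r(y-z_t))\to C_0|y-z|^{-d-2}$ for $y\ne z$. Fatou's lemma in $y$ gives $\liminf\Theta_t(x)\ge\Psi_\phi(x)$ for a.e.\ $x$. Fatou's lemma in $x$ and the weak lower semicontinuity of the Dirichlet integral finish the proof.
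\end{proof}

\begin{proof}[Proof of Proposition \ref{limsup}]
Take a normalized $\phi$ with $F(\phi)<\chi+\e$. If $|\phi'|\le c|\phi|$ with $c\ge1$, then $\Psi_{\phi'}\le c^2\Psi_\phi$. So, after a cutoff, we may assume that $\phi$ has compact support.

Choose a countable dense subset of the graph of $w_\phi$ over $\{w_\phi<\infty\}$. The infimum defining $\Psi_\phi$ can be restricted to the corresponding points $z$. By dominated convergence, there are $R$ with $\operatorname{supp}\phi\subset\Lambda_{R/2}$ and a finite set $Z\subset\{w_\phi<\infty\}$ such that
\begin{equation}\label{finite}
\frac12\int|\nabla\phi|^2+\int_{\Lambda_R}\min_{z\in Z}\{|z-x|^\theta+w_\phi(z)\}dx+\int_{\Lambda_R^c}w_\phi<\chi+\e .
\end{equation}
For $z\in Z$ we have $\delta^{-2}\int_{B(z,2\delta)}\phi^2\le C\delta^dw_\phi(z)\to0$ as $\delta\to0$. Hence we can cut $\phi$ off near $Z$ and normalize it again without losing \eqref{finite}.

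Take $\phi_t=\phi$ and $\eta=1$. For $q\in I(R)$, let $q+\zeta_q^t$ be a lattice point nearest to $rz$, where $z$ attains the minimum in \eqref{finite} at $x=q/r$. Put $\zeta^t_q=0$ for the other $q$. All traps are now at distance at least $cr$ from $r\operatorname{supp}\phi$, so the asymptotic form of $u$ applies uniformly. The quantity to be estimated is therefore a Riemann sum, up to $o(1)$, and it converges to the left hand side of \eqref{finite}.
\end{proof}

\subsection{The light tailed case}\label{light}
Put $\rho=L/r$. We write $\langle f\rangle_B$ for the average of $f$ over $B$.

We first examine $\Q$. A cell of volume $m$ costs at least $cm^{1+\theta/d}+m^\sigma\ge c'm$, so $0<\Q<\infty$. If $F(\phi)\le1$ and $\|\phi\|_2=1$, then $\phi$ is bounded in some $L^s$ with $s>2$, and H\"older's inequality bounds $\int|\phi|^{2\beta}$ from below. Thus $0<\chi<\infty$.

If $\sigma=0$, the sum in \eqref{G} counts the cells. Taking $n$ cells and $m=R^d/n$ gives $\Q=\inf_{m>0}\{m^{-1}+Z_dm^{\theta/d}\}$, which is \eqref{zador}. For $d=2$ we use the theorem of L.~Fejes T\'oth on sums of moments \cite{Gru99}. It states that, for a nondecreasing function $c$, a square $A$, and a set $Z$ of $n$ points,
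\begin{equation}\label{FT}
\int_Ac(\operatorname{dist}(x,Z))\,dx\ge|A|\int_\HH c\bigl(\sqrt{|A|/n}\,|y|\bigr)dy .
\end{equation}
Together with the hexagonal tiling, this gives $Z_2=\int_\HH|y|^\theta dy$.

\begin{lem}\label{cell}
Let $h,b\ge0$, and let $A_R\subset\Lambda_R$ satisfy $|\Lambda_R\setminus A_R|\le(b+o(1))R^d$ as $R\to\infty$. Then
\[
\liminf R^{-d}G_h(A_R)\ge h^\beta(\Q-Cb^{1-\beta}),
\]
where $C$ depends only on $d$, $\theta$ and $\sigma$.
\end{lem}

\begin{proof}
We may assume $h,b>0$. A dilation by $h^{\beta/\theta}$ shows that
\begin{equation}\label{scal}
\inf_{R>0}R^{-d}G_h(\Lambda_R)=\Q h^\beta .
\end{equation}
Extend a map on $A_R$ to $\Lambda_R$ by sending each remaining point to the nearest point of $s\Z^d$. Since $m^\sigma$ is subadditive, the cost increases by at most $C(s^\theta b+hs^{d\sigma-d})R^d+o(R^d)$. Choose $s^\theta=(h/b)^\beta$.
\end{proof}

The next lemma computes the effect of a single cluster.

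\begin{lem}\label{one}
{\upshape(i)} Let $\eta>0$ and $B=B(0,\eta L)$. Uniformly for $m$ in compact subsets of $(0,\infty)$ and $f\in H^1(B)$,
\[
\int_B\bigl(\tfrac12|\nabla f|^2+mL^duf^2\bigr)\ge(\kappa m^\sigma-o(1))L^dr^{-2}\langle f^2\rangle_B .
\]
{\upshape(ii)} Let $m,\e>0$. There are $\eta>0$ and $f_{t,m}\in H^1_{\rm loc}$, with $0\le f_{t,m}\le1$ and $f_{t,m}=1$ outside a ball $B(0,o(L))$, such that for large $t$
\[
\frac12\int|\nabla f_{t,m}|^2+mL^d\sup_{|y|\le\eta}\int u(x-y)f_{t,m}(x)^2dx\le(\kappa m^\sigma+\e)L^dr^{-2}.
\]
\end{lem}

\begin{proof}
Put $b=(mL^d)^{1/(\alpha-2)}$, so that $b=1$ if $\alpha=\infty$. Since $\alpha>d+2$, we have $b=o(L)$. For (i) it suffices to consider a sequence with $\langle f^2\rangle_B=1$ along which the left hand side is $O(L^dr^{-2})$. The Poincar\'e inequality gives $\langle(f-\langle f\rangle_B)^2\rangle_B=O(\rho^2)$. So we may assume that $\langle f\rangle_B\to1$.

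\emph{The case $d\ge3$.} Here $b^{d-2}=m^\sigma L^dr^{-2}$. Let $W=C_0|x|^{-\alpha}$, or $W=\infty\cdot1_D$ if $\alpha=\infty$. Then
\begin{equation}\label{capvar}
\kappa=\inf\Bigl\{\int\bigl(\tfrac12|\nabla f|^2+Wf^2\bigr):\nabla f\in L^2,\ 1-f\in L^{2d/(d-2)}\Bigr\}.
\end{equation}
For $\alpha=\infty$ this is the standard description of the capacity of a Lipschitz domain. For $\alpha<\infty$ the Euler--Lagrange equation $\Delta f=2Wf$ of this convex problem is solved by
\[
f=\frac{2}{\Gamma(\sigma)}\Bigl(\frac s2\Bigr)^\sigma K_\sigma(s),\qquad s=\frac{2\sqrt{2C_0}}{\alpha-2}|x|^{1-\alpha/2},
\]
where $K_\sigma$ is the modified Bessel function. As $|x|\to\infty$,
\[
f=1-\frac{\Gamma(1-\sigma)}{\Gamma(1+\sigma)}\Bigl(\frac s2\Bigr)^{2\sigma}+O(s^2),
\]
and Green's formula gives the value in \eqref{kappa}.

In (i), put $\tilde f=f(b\,\cdot)$. The left hand side equals
\[
b^{d-2}\int_{b^{-1}B}\bigl(\tfrac12|\nabla\tilde f|^2+mL^db^2u(bx)\tilde f^2\bigr)dx,
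\]
and $mL^db^2u(bx)\to W(x)$ a.e. By the scale invariant Sobolev--Poincar\'e inequality, $\tilde f-\langle f\rangle_B$ is bounded in $L^{2d/(d-2)}(b^{-1}B)$. Hence a subsequence of $\tilde f$ converges, a.e.\ and weakly in $H^1_{\rm loc}$, to a function admissible in \eqref{capvar}. Fatou's lemma proves (i).

For (ii), truncation and cutoff give an almost optimal $f$ in \eqref{capvar} with $0\le f\le1$ and $1-f$ compactly supported. We can also make it vanish near $0$ if $\alpha<\infty$, and near $\overline D$ if $\alpha=\infty$. Take $f_{t,m}=f(\cdot/b)$ and $\eta$ small.

\emph{The case $d=2$.} Here $L^2r^{-2}=1/\log t$ and $\pi/\log(L/b)\sim\kappa/\log t$. Let $\bar f(s)$ be the average of $f$ over the circle of radius $s$. By the first paragraph, there is $s_2\in(\eta L/2,\eta L)$ with $\bar f(s_2)\to1$.

There is also $s_1\in(b,2b)$ with $\bar f(s_1)\to0$. For $\alpha<\infty$ this holds because $mL^2u\ge cb^{-2}$ on the annulus $b<|x|<2b$. For $\alpha=\infty$ it follows from the inequality $\int_{B'}f^2\le C\int_{B'}(|\nabla f|^2+uf^2)$ on a fixed ball $B'\supset D\cup B(0,2)$. The Cauchy--Schwarz inequality now gives
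\[
\frac12\int_B|\nabla f|^2\ge\frac{\pi(\bar f(s_2)-\bar f(s_1))^2}{\log(s_2/s_1)}\sim\frac{\kappa}{\log t}.
\]
For (ii), let $f_{t,m}$ be $0$ for $|x|\le b\log t$, $1$ for $|x|\ge L/\log t$, and harmonic in between. The gradient term is asymptotic to $\kappa/\log t$. The potential term is $O((\log t)^{2-\alpha})=o(1/\log t)$, and it vanishes if $\alpha=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{liminf}]
We may assume that $F_t(\phi_t,\zeta^t)$ converges to a finite limit, and we write $\zeta=\zeta^t$. Fix an integer $R$ and numbers $0<2\eta<\delta<1$. Fix also a step function $g=\sum_jh_j1_{A_j}\ge0$, where $(A_j)$ is a partition of $\Lambda_R$ into congruent cubes. Constants $C$ may depend on $R$ and on the sequence, but not on $\delta$, $\eta$ or $g$.

\emph{Step 1: forming clusters.} Keep only the sites $q$ such that $|\zeta_q|\le L/\delta$ and $B(q,3L/\delta)$ lies in one of the cubes $rA_j$. Since $S_t$ is bounded and $\rho\to0$, this discards at most $(C\delta^\theta+o(1))r^d$ sites of $I(R)$.

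Put $w(z)=\int r^2u(rx-z)\phi_t(x)^2dx$. Among the points $q+\zeta_q$ of the kept sites, choose a point $z_1$ at which $w$ is smallest. Attach to $z_1$ all kept sites with $|q+\zeta_q-z_1|\le\delta L$. Remove these sites and repeat until none is left. The resulting centers $z_i$ are more than $\delta L$ apart. If $q$ is attached to $z_i$, then
\begin{equation}\label{greedy}
w(z_i)\le w(q+\zeta_q),\qquad |z_i-q|\le|\zeta_q|+\delta L\le2L/\delta .
\end{equation}
In particular, the ball $B(z_i,\eta L)$ and all sites attached to $z_i$ lie in the same cube $rA_j$.

Let $m_iL^d$ be the number of sites attached to $z_i$. By \eqref{greedy}, $m_i\le C\delta^{-d}$. There are at most $C(\delta\rho)^{-d}$ centers. Discard those with $m_i<\delta^{d+1}$, together with their sites. In total, at most $C\delta^{\theta\wedge1}r^d$ sites of $I(R)$ have been discarded.

\emph{Step 2: the energy.} The balls $B_i=B(z_i/r,\eta\rho)$ are disjoint, and their union $U$ has volume at most $C(\eta/\delta)^d$. By \eqref{greedy} and Lemma~\ref{one}(i),
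\begin{align*}
E_t(\phi_t,\zeta)-\frac12\int_{U^c}|\nabla\phi_t|^2
&\ge\sum_i\Bigl(\frac12\int_{B_i}|\nabla\phi_t|^2+m_iL^dw(z_i)\Bigr)\\
&\ge\rho^d\sum_i\kappa m_i^\sigma\langle\phi_t^2\rangle_{B_i}-o(1)\\
&\ge\rho^d\sum_i\kappa m_i^\sigma g(z_i/r)-\frac{C\|\phi^2-g\|_{L^1(\Lambda_R)}}{(\delta\eta)^{d}}-o(1).
\end{align*}
In the last line we used that $\phi_t\to\phi$ in $L^2(\Lambda_R)$. Next, integrate $|\nabla\phi_t|^2\ge2\nabla\phi_t\cdot\nabla\phi-|\nabla\phi|^2$ over $U^c$ and use the weak convergence. This gives
\[
\int_{U^c}|\nabla\phi_t|^2\ge\int|\nabla\phi|^2-C\|\nabla\phi\|_{L^2(U)}-o(1).
\]
Here $\|\nabla\phi\|_{L^2(U)}\le\omega(\eta/\delta)$ for a function $\omega$ which depends only on $\phi$ and $R$ and satisfies $\omega(0+)=0$.

\emph{Step 3: the displacements.} Let $A_j'\subset\rho^{-1}A_j$ be the union of the cubes $L^{-1}(q+\Lambda_1)$ over the remaining sites $q\in rA_j$. On the cube of a site attached to $z_i$, define $Tx=z_i/L$. Then $|T^{-1}(z_i/L)|=m_i$, and $|Tx-x|\le|\zeta_q|/L+2\delta$ for large $t$. Since
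\begin{equation}\label{mod}
(s+2\delta)^\theta\le s^\theta+C\delta^{\theta\wedge1}(1+s^\theta)\qquad(s\ge0),
\end{equation}
we obtain
\[
S_t(\zeta)+\rho^d\sum_i\kappa m_i^\sigma g(z_i/r)\ge\rho^d\sum_jG_{\kappa h_j}(A_j')-C\delta^{\theta\wedge1}.
\]
Along a subsequence, the fraction of $\rho^{-1}A_j$ not covered by $A_j'$ converges to some $b_j$. By Step~1, $\sum_j|A_j|b_j\le C\delta^{\theta\wedge1}$. Lemma~\ref{cell} and H\"older's inequality give
\[
\liminf\rho^d\sum_jG_{\kappa h_j}(A_j')\ge\Q\kappa^\beta\int g^\beta-C\|g\|_1^\beta\,\delta^{(\theta\wedge1)(1-\beta)} .
\]

Add the estimates of Steps 2 and 3. First let $g\to\phi^2$ in $L^1(\Lambda_R)$, so that $\int g^\beta\to\int_{\Lambda_R}|\phi|^{2\beta}$. Then let $\eta\to0$, $\delta\to0$ and $R\to\infty$, in this order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limsup}]
By cutoff and mollification, choose $R$ and a normalized $\phi\in C_c^\infty(\Lambda_R)$ with $F(\phi)<\chi+\e$. Choose a step function $g=\sum_jh_j1_{A_j}$ as above, with $h_j>\sup_{A_j}\phi^2$ and
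\[
\frac12\int|\nabla\phi|^2+\Q\kappa^\beta\int g^\beta<\chi+\e .
\]
By \eqref{scal}, for each $j$ there is a map on some cube whose cost in \eqref{G}, with $h=\kappa h_j$, is less than $\Q(\kappa h_j)^\beta+\e R^{-d}$ per unit volume. Projecting its values onto the cube does not increase the cost. After a small perturbation, its values lie in the interior of the cube and its cells are finite unions of boxes. Dilate this pattern by a factor $1+o(1)$ so that its translates tile $\rho^{-1}A_j$. Doing this for every $j$ defines a map $T$ on $\rho^{-1}\Lambda_R$.

For $q\in I(R)$, let $q+\zeta_q^t$ be a lattice point nearest to $LT(q/L)$. Put $\zeta_q^t=0$ for the other $q$. We obtain $O(\rho^{-d})$ centers $z_i$, and $z_i$ carries $(m_i+o(1))L^d$ traps. The $m_i$ belong to a fixed finite set. For some $c>0$ the balls $B(z_i,cL)$ are disjoint, and each lies in a single cube $rA_j$. By Riemann sums,
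\begin{equation}\label{rec}
S_t(\zeta^t)+\rho^d\sum_i\kappa m_i^\sigma g(z_i/r)\le\Q\kappa^\beta\int g^\beta+\e+o(1).
\end{equation}

Put $\phi_t=\phi P_t$ with $P_t(x)=\prod_if_{t,m_i}(rx-z_i)$, where the $f_{t,m}$ and $\eta$ come from Lemma~\ref{one}(ii) with accuracy $\e'$. The set $\{P_t\ne1\}$ has volume $o(1)$, and $\nabla P_t$ is bounded in $L^2$. Hence $\|\phi_t\|_2\to1$, and the cross term in $\int|\nabla\phi_t|^2$ tends to zero.

Outside $B(z_i,cL)$, the traps at $z_i$ contribute $O(\rho^dr^2L^{d-\alpha})=o(\rho^d)$ to $E_t$. The sites outside $I(R)$ contribute $O(r^{d+2-\alpha})=o(1)$ in total. Both contributions vanish if $\alpha=\infty$. Therefore
\[
\sup_\zeta E_t(\phi_t,\zeta)\le\frac12\int|\nabla\phi|^2+\rho^d\sum_i(\kappa m_i^\sigma+\e')g(z_i/r)+o(1).
\]
Add \eqref{rec}, take $\e'$ small, and normalize $\phi_t$. This proves the proposition with $3\e$ in place of $\e$.
\end{proof}

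\subsection{Estimates for the principal eigenvalue}
From now on the two cases are treated together. Write
\[
S(k,K)=a_t^{-1}\sum_{q\in k+I(K)}|\xi_q|^\theta,\qquad
\mathcal B_t=\{|\xi_q|\le|q|/2\text{ for all }q\notin I(\log t)\}.
\]
By \eqref{law}, $\PP(\mathcal B_t)\to1$. Since $L$ grows at least like a power of $t$, we have $\#I(\log t)=o(a_t)$. So for fixed $s\in(0,1)$,
\begin{equation}\label{entropy}
\E\exp\Bigl\{s\sum_{q\in J}|\xi_q|^\theta\Bigr\}=e^{o(a_t)}\qquad\text{if }\#J\le2\#I(\log t).
\end{equation}

\begin{prop}\label{ev}
{\upshape(i)} For all $p,R,\e>0$ there is $K$ such that, for large $t$, every $\xi$ and every $k\in\Z^d$,
\[
p\,r^2\lambda_\xi(k+\Lambda_{Rr})+S(k,K)\ge p^\gamma\chi-\e .
\]
{\upshape(ii)} For every $\e>0$ there are $R$ and events $\mathcal A_t$, depending only on the $\xi_q$ with $q\in I(\log t)$, such that for large $t$
\[
\PP(\mathcal A_t)\ge e^{-((1-\gamma)\chi+\e)a_t},\qquad
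r^2\lambda_\xi(\Lambda_{Rr})\le\gamma\chi+\e\ \text{ on }\mathcal A_t\cap\mathcal B_t .
\]
\end{prop}

\begin{proof}
(i) We may take $k=0$. Suppose that the claim fails for $p=1$. Then there are $K_t\to\infty$, configurations $\zeta^t$ and normalized $\phi_t\in H_0^1(\Lambda_R)$ with $F_t(\phi_t,\zeta^t)\le\chi-\e$ along a sequence $t\to\infty$. By Rellich's theorem, a weak limit point of $\phi_t$ is normalized. This contradicts Proposition~\ref{liminf}. For general $p$, apply the case $p=1$ at time $pt$, and use $r(pt)\asymp r(t)$ and $a_{pt}\sim p^\gamma a_t$.

(ii) Apply Proposition~\ref{limsup} with $\delta^2$ in place of $\e$, where $\delta$ is small. Put $e_t=\sup_\zeta E_t(\phi_t,\zeta)$, $s_t=S_t(\zeta^t)$, and
\[
\mathcal A_t=\{|\xi_q-\zeta_q^t|\le\eta\text{ for all }q\in I(\log t)\}.
\]
By \eqref{law}, $\PP(\mathcal A_t)\ge e^{-(s_t+o(1))a_t}$. On $\mathcal B_t$, the sites outside $I(\log t)$ create a potential $O((r\log t)^{-2})$ in $\Lambda_{Rr}$. So $r^2\lambda_\xi(\Lambda_{Rr})\le e_t+o(1)$ on $\mathcal A_t\cap\mathcal B_t$.

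Applying (i) to $\zeta^t$, extended by zero, gives $pe_t+s_t\ge p^\gamma\chi-o(1)$ for each $p$. On the other hand $e_t+s_t\le\chi+\delta^2+o(1)$. Taking $p=1-\delta$ and $p=1+\delta$, we find $e_t\le\gamma\chi+C\delta$ and $s_t\le(1-\gamma)\chi+C\delta$ for large $t$.
\end{proof}

We also need the IMS localization formula. Take a normalized $g\in C_c^\infty(\Lambda_{1/2})$ and $\ell\ge2$, and put $g_y=\ell^{-d/2}g((\cdot-y)/\ell)$. For normalized $\psi$ we have $\int\mathcal E_\xi(g_y\psi)dy=\mathcal E_\xi(\psi)+C\ell^{-2}$. Each $g_y$ is supported in some $k+\Lambda_\ell$ with $k\in\Z^d$. Hence
\begin{equation}\label{IMS}
\int\min_{k\in\Z^d:\,x\in k+\Lambda_\ell}\lambda_\xi(k+\Lambda_\ell)\ \psi(x)^2dx\le\mathcal E_\xi(\psi)+C\ell^{-2}.
\end{equation}
In particular, for $2\le\ell\le t$,
\begin{equation}\label{IMS2}
\lambda_\xi(\Lambda_t)\ge\min_{k\in\Z^d\cap\Lambda_{2t}}\lambda_\xi(k+\Lambda_\ell)-C\ell^{-2}.
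\end{equation}

\subsection{Completion of the proof}
By periodicity we may assume $x_0\in\overline\Lambda_1$.

\emph{Upper bound.} The path leaves $\Lambda_t$ before time $t$ with probability at most $Ce^{-ct}$. On the complementary event, use the free heat kernel for one unit of time and the spectral theorem afterwards. This gives
\begin{equation}\label{up}
v_\xi(t;x_0)\le t^{d/2}e^{-(t-1)\lambda_\xi(\Lambda_t)}+Ce^{-ct}.
\end{equation}
For $s<1$, combine \eqref{IMS2} with $\ell=Rr$, Proposition~\ref{ev}(i) and \eqref{entropy}. We get
\[
\E\bigl[e^{-spt\lambda_\xi(\Lambda_t)}\bigr]\le\exp\bigl\{-s(p^\gamma\chi-\e-CpR^{-2})a_t+o(a_t)\bigr\}.
\]
Letting $s\to1$, $\e\to0$ and $R\to\infty$, we obtain
\begin{equation}\label{lap}
\E\bigl[e^{-p(t-1)\lambda_\xi(\Lambda_t)}\bigr]\le e^{-(p^\gamma\chi-o(1))a_t}.
\end{equation}
With \eqref{up}, this proves the upper bound.

\emph{Lower bound.} Let $\psi\ge0$ be the normalized ground state in a cube $\Lambda$, and let $\lambda=\lambda_\xi(\Lambda)$. Comparison with the free heat kernel at time one gives $\psi\le e^\lambda$. Hence
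\begin{equation}\label{low1}
\int_\Lambda v_\xi(t;y)\,dy\ge e^{-(t+2)\lambda_\xi(\Lambda)} .
\end{equation}

Put $Y(x)=\sum_q(1+|x-q-\xi_q|)^{-d-2}$. The Kato condition, the decay of $u$ and Gaussian tail bounds give
\[
E_x\int_0^1u(B_s-z)\,ds\le C(1+|x-z|)^{-d-2}.
\]
Let $|x-y|\le d+1$. On $[0,1/2]$, the Brownian bridge from $x$ to $y$ of duration one has a bounded density with respect to $P_x$. The same holds for its time reversal and $P_y$. Jensen's inequality therefore gives
\begin{equation}\label{low2}
e^{-H_\xi}(x,y)\ge c\,e^{-CY(x)}\qquad(|x-y|\le d+1).
\end{equation}

Apply Proposition~\ref{ev}(ii) at time $pt$, and write $r'=r(pt)$. On $\mathcal A_{pt}\cap\mathcal B_{pt}$ we have $Y=O((r\log t)^d)=o(a_t)$ in $\Lambda_{2Rr'}$. By \eqref{low1} there is $k\in\Z^d\cap\Lambda_{Rr'+2}$ such that
\[
\int_{k+\Lambda_1}v_\xi(t;y)\,dy\ge\exp\{-(\gamma\chi+\e)t/r'^2-o(a_t)\}.
\]
By \eqref{low2}, the same bound holds for $v_\xi(t+1;x_0+k)$, and hence for the larger number $v_\xi(t;x_0+k)$. Sum the $p$-th moments over the $O(r^d)$ possible $k$ and use periodicity. Since $\mathcal A_{pt}$ and $\mathcal B_{pt}$ are independent,
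\[
\E[v_\xi(t;x_0)^p]\ge\exp\{-(\chi+2\e+o(1))a_{pt}\}.
\]
As $a_{pt}\sim p^\gamma a_t$, Theorem~\ref{main} is proved. \qed

\section{Concentration on the optimal configurations}

\subsection{Almost optimal configurations}
Write $\lambda=\lambda_\xi(\Lambda_t)$. Let $S^*$ be the maximum of $a_t^{-1}\sum_{q\in J}|\xi_q|^\theta$ over the sets $J=(k+I(\log t))\cup(k'+I(\log t))$ with $k,k'\in\Z^d\cap\Lambda_{2t}$.

\begin{lem}\label{cpt}
Let $t\to\infty$ along a sequence, and let $\xi=\xi^t$ be configurations with $r^2\lambda+S^*\le\chi+o(1)$. Along a subsequence there are $k_t\in\Z^d$ with the following properties. Let $\psi_t\in H_0^1(\Lambda_t)$ be any normalized functions, and put $\phi_t=r^{d/2}\psi_t(k_t+r\,\cdot)$.
\begin{enumerate}
\item[(i)] If $r^2\mathcal E_\xi(\psi_t)$ is bounded, then $(\phi_t)$ is relatively compact in $L^2(\R^d)$.
\item[(ii)] If $\mathcal E_\xi(\psi_t)=\lambda+o(r^{-2})$, then every limit point $\phi$ is a normalized minimizer of $F$. Along the corresponding subsequence, $F_t(\phi_t,(\xi_{k_t+q})_{q\in I(\log t)})\to F(\phi)$.
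\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $r^2\lambda\to e$ and $S^*\to s$, where $e+s\le\chi$. Fix $p,\e>0$. By \eqref{IMS2} and Proposition~\ref{ev}(i), there is $K$ such that, for large $t$, some $k\in\Lambda_{2t}$ satisfies
\[
S(k,K)\ge p^\gamma\chi-pe-\e .
\]
A small $p$ shows that $s>0$. Taking $p=1$ gives boxes $\Gamma^\e_t=k_t^\e+\Lambda_{K_\e r}$ with $S(k_t^\e,K_\e)\ge s-\e$.

By the definition of $S^*$, for fixed $K$ and large $t$, every box $k+\Lambda_{Kr}$ with $k\in\Lambda_{2t}$ which is disjoint from $\Gamma_t^\e$ has $S(k,K)\le2\e$. Put $k_t=k_t^{s/4}$. For $\e\le s/4$ we have $s-\e>s/2$, so $\Gamma_t^\e$ meets $\Gamma_t^{s/4}$. Thus $|k_t^\e-k_t|=O(r)$.

Now apply Proposition~\ref{ev}(i) with $R=1$ and with $p$ defined by $p^\gamma\chi=4\e$. We find $K_\e'$ such that, for large $t$,
\[
r^2\lambda_\xi(k+\Lambda_r)\ge\e/p\qquad\text{if }k\in\Lambda_{2t}\text{ and }|k-k_t|\ge K_\e'r .
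\]
Since $\gamma<1$, we have $\e/p\to\infty$ as $\e\to0$. So \eqref{IMS} with $\ell=r$ shows that the measures $\phi_t^2dx$ are tight. Rellich's theorem gives (i). In (ii), Proposition~\ref{liminf} yields
\[
\chi\le F(\phi)\le\liminf F_t\le\limsup F_t\le e+s\le\chi .\qedhere
\]
\end{proof}

\begin{lem}\label{hex}
Let $d=2$ and $\alpha>4$. In the setting of Proposition~\ref{liminf}, suppose that $F_t(\phi_t,\zeta^t)\to F(\phi)<\infty$. Then, for $f$ as in Theorem~\ref{conc},
\[
r^{-2}\sum_qf\Bigl(\frac qr,\frac{|\zeta_q^t|}{L}\Bigr)\longrightarrow\int_{\R^2}\int_\HH f\bigl(x,\sqrt{m_\phi(x)}\,|y|\bigr)dy\,dx .
\]
\end{lem}

\begin{proof}
By uniform approximation it suffices to treat $f(x,s)=1_A(x)f_0(s)$, where $A$ is an axis-parallel square with rational vertices and $f_0\in C_c^\infty(0,\infty)$. Call the left hand side $X_t$. For small $|\tau|$, the function $c(s)=s^\theta+\tau f_0(s)$ is nondecreasing, lies between $0$ and $2s^\theta$, and satisfies
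\[
c(s+2\delta)\le c(s)+C\delta^{\theta\wedge1}(1+s^\theta).
\]
Put
\[
e_\tau(h)=\inf_{m>0}\Bigl\{\frac hm+\int_\HH c(\sqrt m\,|y|)dy\Bigr\},
\]
so that $e_0(h)=\Q h^\beta$. The function $e_\tau$ is concave and nondecreasing, with $0\le e_\tau(h)\le Ch^\beta$. Hence it is $\beta$-H\"older continuous.

Let $G_h^c$ be defined by \eqref{G} with $c(|Tx-x|)$ in place of $|Tx-x|^\theta$. By \eqref{FT}, $G_h^c(\Lambda_R)\ge e_\tau(h)R^2$ for every $R$. Since $c\le2s^\theta$, the proof of Lemma~\ref{cell} applies to $G_h^c$, with $e_\tau(h)$ in place of $\Q h^\beta$.

Now repeat the proof of Proposition~\ref{liminf} for $F_t+\tau X_t$, using partitions in which $A$ is a union of cubes. Steps 1 and 2 are unchanged. In Step 3 use $G^c_h$ on the cubes inside $A$, with the above bound on $c(s+2\delta)$ in place of \eqref{mod}. The result is
\[
\liminf(F_t+\tau X_t)\ge F(\phi)+\int_A(e_\tau-e_0)(\kappa\phi^2)\,dx .
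\]
We have $|e_\tau-e_0|\le|\tau|\,\|f_0\|_\infty$. For $h>0$ the infimum defining $e_0(h)$ is attained only at $m=(2h/(\theta Z_2))^{2/(2+\theta)}$, so
\[
\partial_\tau e_\tau(h)\big|_{\tau=0}=\int_\HH f_0(\sqrt m\,|y|)\,dy .
\]
For $h=0$ both sides vanish. Subtract $F(\phi)=\lim F_t$, divide by $\tau$, and let $\tau\to0$ from each side.
\end{proof}

\subsection{Proof of Theorem \ref{conc}}
We may assume $x_0\in\overline\Lambda_1$. Fix $\e>0$. By \eqref{lap},
\[
\E\bigl[v_\xi(t;x_0);\ v_\xi(t;x_0)<e^{-t\lambda-\e a_t}\bigr]\le e^{-(\chi+\e-o(1))a_t}.
\]
By \eqref{up}, \eqref{entropy} and a union bound over $k$ and $k'$, for every $s<1$,
\[
\E\bigl[v_\xi(t;x_0);\ r^2\lambda+S^*>\chi+\e\bigr]\le e^{-(s(\chi+\e)-o(1))a_t}.
\]
In view of Theorem~\ref{main}, we can choose $\e_t\to0$ with $\e_t\ge a_t^{-1/2}$ such that the event
\[
\mathcal G_t=\{r^2\lambda+S^*\le\chi+\e_t,\ \ v_\xi(t;x_0)\ge e^{-t\lambda-\e_ta_t}\}
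\]
has $\widehat\PP_t$-probability tending to one. In particular $\mathcal G_t$ is nonempty, and Lemma~\ref{cpt} shows that $\mathcal M\ne\emptyset$.

It now suffices to take an arbitrary sequence $t\to\infty$ with $\xi^t\in\mathcal G_t$, and to find a subsequence along which the conclusion holds with conditional probability tending to one. Take the subsequence and $k_t$ from Lemma~\ref{cpt}, and put $\ell_t=t^{-1}\int_0^t\delta_{(B_s-k_t)/r}ds$. Let $\mathcal C_t$ be the set of measures $r^d\psi(k_t+rx)^2dx$, where $\psi\ge0$ is normalized in $H_0^1(\Lambda_t)$ and
\[
\mathcal E_\xi(\psi)\le\lambda+\e_t^{1/3}r^{-2}.
\]
The set $\mathcal C_t$ is convex, because $\mathcal E_\xi(\psi)$ is a convex function of $\psi^2$.

By Lemmas \ref{cpt} and \ref{hex}, any sequence of elements of $\mathcal C_t$ has a subsequence which converges to $\phi(\cdot-y)^2dx$ for some $\phi\in\mathcal M$ and $y\in\R^d$. Along that subsequence, (ii) eventually holds with $k$ a lattice point nearest to $k_t+ry$. So it remains to prove that $d_{BL}(\ell_t,\mathcal C_t)\le\delta/2$ with conditional probability tending to one.

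The union of the sets $\mathcal C_t$ is tight. Hence there are $\delta'>0$ and a bounded continuous $g:\R^d\to\R^n$ with $|g|\le1$ such that
\[
\Bigl|\int g\,d\ell-\int g\,d\nu\Bigr|\le2\delta'\quad\Longrightarrow\quad d_{BL}(\ell,\nu)\le\delta/2
\]
for every probability measure $\ell$ and every $\nu\in\mathcal C_t$. For a unit vector $z\in\R^n$ put $h_t(z)=\sup_{\nu\in\mathcal C_t}\int z\cdot g\,d\nu$. By convexity, $d_{BL}(\ell_t,\mathcal C_t)>\delta/2$ implies that
\begin{equation}\label{half}
\int z\cdot g\,d\ell_t>h_t(z)+\delta'
\end{equation}
for some $z$ in a fixed finite net of the unit sphere.

Put $\tau=\e_t^{1/2}$ and consider the operator $H_\xi-\tau r^{-2}z\cdot g((\cdot-k_t)/r)$ in $\Lambda_t$. Its ground state $\psi$ satisfies $\mathcal E_\xi(\psi)\le\lambda+2\tau r^{-2}$, and so defines an element of $\mathcal C_t$ for large $t$. Its principal eigenvalue is therefore at least $\lambda-\tau r^{-2}h_t(z)$. The exponential Chebyshev inequality and the argument for \eqref{up} give
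\[
E_{x_0}\Bigl[e^{-\int_0^tV_\xi(B_s)ds};\ \eqref{half}\Bigr]\le Ct^{d/2}e^{-t\lambda-\tau\delta'a_t}+Ce^{-ct}.
\]
On $\mathcal G_t$ the right hand side is $o(v_\xi(t;x_0))$. This completes the proof. \qed

\section{Further asymptotics}

\subsection{Proof of Theorem \ref{lif}}
The definition of $\Phi$ gives
\begin{equation}\label{Phi}
\Phi(\gamma\chi r^{-2})\sim(1-\gamma)\chi a_t .
\end{equation}

\emph{The Lifshitz tail.} We use two standard facts \cite[Chapter~VI]{CL90}:
\[
\int e^{-t\lambda}dN(\lambda)=\int_{\Lambda_1}\E[e^{-tH_\xi}(x,x)]dx,\qquad
N(\lambda)\ge n^{-d}\,\PP(\lambda_\xi(\Lambda_n)<\lambda)
\]
for positive integers $n$. Since $e^{-tH_\xi}(x,x)\le v_\xi(t-1;x)$, the first fact and Theorem~\ref{main} give
\[
\log N(\gamma\chi r^{-2})\le-((1-\gamma)\chi-o(1))a_t .
\]
The second fact and Proposition~\ref{ev}(ii) give, for large $t$,
\[
\log N((\gamma\chi+2\e)r^{-2})\ge-((1-\gamma)\chi+2\e)a_t .
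\]
The claim follows from \eqref{Phi} and the regular variation of $\Phi$.

\emph{The quenched upper bound.} Define $t$ by $(1-\gamma)\chi a_t=d\log T$. Then $\lambda_T\sim\gamma\chi r^{-2}$ by \eqref{Phi}. By Proposition~\ref{ev}(i) with $p=1$, and by \eqref{entropy},
\[
\PP\bigl(r^2\lambda_\xi(\Lambda_{Rr})\le\gamma\chi-3\e\bigr)\le e^{-((1-\gamma)\chi+\e)a_t}=T^{-d-c}
\]
for large $T$, with $c>0$. Take a union bound in \eqref{IMS2} and apply the Borel--Cantelli lemma along $T=2^n$. Since $\lambda_T$ is slowly varying and $\e$, $R$ are arbitrary, we get $\liminf\lambda_\xi(\Lambda_T)/\lambda_T\ge1$ almost surely. Now use \eqref{up}, which holds for any fixed $x_0$ and large time.

\emph{The quenched lower bound.} As $v_\xi$ is monotone in time, we may let $T$ be an integer. Fix a small $\e>0$, and now define $t$ by
\[
((1-\gamma)\chi+\e)a_t=d(1-3\e)\log T .
\]
Put $M=\lceil T^\e\rceil$. Consider the event that $\mathcal A_t$ occurs and that $|\xi_q|\le|q|/2$ for all sites $q\in\Lambda_M\setminus I(\log t)$. Its probability is at least $\frac12T^{-d(1-3\e)}$. Its translates by $k\in M\Z^d\cap\Lambda_{T^{1-\e}}$ are independent, and there are at least $cT^{d(1-2\e)}$ of them. So, almost surely, for all large $T$ one of them occurs, say at $k$.

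Also, almost surely for large $T$, we have $|\xi_q|\le(\log(T+|q|))^{2/\theta}$ for all $q$. This has two consequences. First, the translate of $\mathcal B_t$ by $k$ occurs, so that
\[
\lambda_\xi(k+\Lambda_{Rr})\le(\gamma\chi+\e)r^{-2}\le(1+C\e)\lambda_T .
\]
Second, $Y\le C(\log T)^{2d/\theta}$ in $\Lambda_T$.

By \eqref{low1}, some unit lattice cube $\Gamma$ meeting $k+\Lambda_{Rr}$ satisfies
\[
\int_\Gamma v_\xi(T;y)\,dy\ge(Rr+2)^{-d}e^{-(T+2)(1+C\e)\lambda_T}.
\]
Join $x_0$ to $\Gamma$ by a chain of $n\le CT^{1-\e}$ adjacent unit cubes, and apply \eqref{low2} at each step. This gives
\[
v_\xi(T;x_0)\ge v_\xi(T+n;x_0)\ge e^{-CT^{1-\e}(\log T)^{2d/\theta}}\int_\Gamma v_\xi(T;y)\,dy .
\]
The exponent in the prefactor is $o(T\lambda_T)$. Letting $\e\to0$ completes the proof. \qed

\subsection{Intermittency}
Theorem~\ref{main} shows that, for all $0<p_1<p_2$ and uniformly in $x_0$,
\[
\log\frac{\E[v_\xi(t;x_0)^{p_2}]^{1/p_2}}{\E[v_\xi(t;x_0)^{p_1}]^{1/p_1}}\sim\chi\bigl(p_1^{\gamma-1}-p_2^{\gamma-1}\bigr)a_t\longrightarrow\infty .
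\]
This is intermittency in the sense of G\"artner and Molchanov \cite{GM90}, with its exact rate. In the critical and light tailed cases, the estimates of \cite[Section~3]{FU11} give a divergent lower bound only when $p_2/p_1$ is large.

\end{document}
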